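\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\uq}{\underline{q}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Modularity of elliptic gamma functions of cones]
{A short proof of the modularity of the multiple elliptic gamma functions of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Winding's factorization theorem for the
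multiple elliptic gamma function of a good cone. The theorem is a special case of a
symmetric identity that holds for every strongly convex rational cone, and this
identity says that the residues of one meromorphic function add up to zero. The same
residues give Winding's product formulas for the generalized multiple sine functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The multiple elliptic gamma functions $G_r$ of Nishizawa \cite{Nishizawa} begin with
the theta function $G_0$ and the elliptic gamma function $G_1$ of Ruijsenaars
\cite{Ruijsenaars}. Jacobi's transformation of $G_0$ was extended to $G_1$ by Felder
and Varchenko \cite{FV}, and to all $G_r$ by Narukawa \cite{Narukawa}. Each of these
functions is a product over the lattice points of an orthant. Partition functions of
gauge theories on toric manifolds \cite{QTWZ} involve the same product over a rational
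cone $C\subset\R^r$,
\[
 G^C_{r-1}(z|\ut)=\prod_{p\in C\cap\Z^r}\bigl(1-e^{2\pi i(z+p\cdot\ut)}\bigr)^{(-1)^{r-1}}
 \prod_{p\in C^\circ\cap\Z^r}\bigl(1-e^{2\pi i(-z+p\cdot\ut)}\bigr),
\]
where $C^\circ$ is the interior of $C$. For good cones, Winding
\cite[Theorem 5.3]{Winding} proved the factorization
\begin{equation}\label{eq:intro1}
 G^C_{r-1}(z|\ut)=\exp\Bigl[\frac{2\pi i}{(r+1)!}B^{\hat C}_{r+1,r+1}(z|\ut,-1)\Bigr]
 \prod_{\rho\in\Delta_1^C}(SK_\rho)^*G_{r-1}(z|\ut),
\end{equation}
together with a companion formula for $S^{-1}$. Here $\Delta_1^C$ is the set of
generating rays of $C$, the $SK_\rho$ are modular transformations, and $B^{\hat C}$ is
a Bernoulli polynomial of the cone $\hat C=C\times\R_{\ge0}$. Dimensions two and three
had been treated by Tizzano and Winding \cite{TW}.

The proof in \cite{Winding} subdivides $C$ into unimodular cones, as in toric
resolution of singularities, and corrects for the overlaps by an Euler characteristic
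computation. The subdivision creates spurious poles in an integral representation of
$G^C_{r-1}$. These are removed by constructing further subdivisions that avoid a given
ray, and the true residues are found by cutting a unimodular corner off each generator.

None of these steps is needed if one drops the goodness condition. For any cone $C$,
let $C_\rho$ be its projection along the ray $\rho$. We prove that
\begin{equation}\label{eq:intro2}
 \prod_{\rho\in\Delta_1^C}G^{C_\rho}_{r-2}\Bigl(\frac z{\omega_\rho}\Big|\uo^\rho\Bigr)
 =\exp\Bigl[-\frac{2\pi i}{r!}B^C_{r,r}(z|\uo)\Bigr],
\end{equation}
in the notation of section \ref{sec:transverse}. Formula \eqref{eq:intro1} is
\eqref{eq:intro2} for the cone $\hat C$: the projection of $\hat C$ along its extra ray
is $C$, so $G^C_{r-1}$ is one of the factors. This reduction is not available within
good cones, because $\hat C$ is good only when $C$ is unimodular.

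To prove \eqref{eq:intro2} we integrate
$t^{-1}\sum_{p\in C\cap\Z^r}e^{2\pi it(z+p\cdot\uo)}$, analytically continued, over
large circles. We take $z=u\cdot\uo$ for a small irrational vector $u\in C^\circ$. This
moves the lattice off all walls, so that there are no overlaps to correct. The same
choice makes the integrals tend to zero and makes every series of residues converge.
The proof uses the residue theorem and elementary convexity. It does not use Narukawa's
theorem, which is the case $C=\R^r_{\ge0}$.

Section \ref{sec:ordinary} fixes notation, and section \ref{sec:cones} proves two lemmas
on sums over cones. Section \ref{sec:gamma} proves \eqref{eq:intro2} and
\eqref{eq:intro1}. Section \ref{sec:sine}, which is not needed for these, recovers the
product formulas of \cite{Winding} for the generalized multiple sine.

\medskip
\noindent{\bf Remark on sources.} The individual tools are known. Narukawa
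\cite{Narukawa} and Winding \cite{Winding} obtain $q$-factorials as sums of residues of
the same integrand in a half-plane. For the orthant, the passage from
\eqref{eq:intro2} to \eqref{eq:intro1} is Narukawa's. Expanding closed contours are the
device of Siegel's proof of the transformation of the eta function \cite{Siegel}; see
\cite{KMT} for related contour arguments with Barnes zeta functions. Lemma
\ref{lem:shift} is the irrational decomposition by which Beck and Sottile \cite{BS}
proved Stanley's reciprocity theorem \cite{Stanley}. Lemma \ref{lem:edge} is a form of
the residue formula along an edge used by Berline and Vergne \cite{BV}. We prove both
lemmas in full. For good cones, \eqref{eq:intro2} is \cite[Proposition 4.5]{Winding}.
For simplicial cones it appears, in other notation, in work of Felder, Henriques, Rossi
and Zhu \cite{FHRZ} for $r=3$, and of Morain \cite{Morain}, who deduces it for all $r$
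from Narukawa's theorem. We have not seen it stated for arbitrary cones.

\section{Multiple elliptic gamma functions}\label{sec:ordinary}

We write $\e(w)=e^{2\pi iw}$, $x=\e(z)$ and $q_j=\e(\tau_j)$.

\subsection{Multiple $q$-shifted factorials}
Let $\ut\in(\CC\setminus\R)^r$. The factorial $(x|\uq)_\infty$ is symmetric in the
$q_j$, and if $|q_j|>1$ exactly for $j\le k$ it is
\[
 (x|\uq)_\infty=\prod_{n_1,\dots,n_r\ge0}
 \bigl(1-x\,q_1^{-n_1-1}\cdots q_k^{-n_k-1}q_{k+1}^{n_{k+1}}\cdots q_r^{n_r}\bigr)^{(-1)^k}.
\]
It is meromorphic in $x\in\CC$. Expanding the logarithms and summing geometric series
gives, for small $|x|$,
\begin{equation}\label{eq:log}
 (x|\uq)_\infty=\exp\Bigl[-\sum_{n>0}\frac{x^n}{n\prod_j(1-q_j^n)}\Bigr].
\end{equation}
The multiple elliptic gamma function is
$G_{r-1}(z|\ut)=(x|\uq)_\infty^{(-1)^{r-1}}(x^{-1}q_1\cdots q_r|\uq)_\infty$.

\subsection{An elementary estimate}
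For $0<a<1$ put $h_a(w)=\e(aw)/(1-\e(w))$. Then
\begin{equation}\label{eq:flip}
 h_{1-a}(w)=-h_a(-w),
\end{equation}
and for every $\delta>0$ there is a constant $M_\delta$ such that
\begin{equation}\label{eq:bound}
 |h_a(w)|\le M_\delta\,e^{-2\pi\min(a,1-a)|\im w|}
 \qquad\text{if }\operatorname{dist}(w,\Z)\ge\delta .
\end{equation}
Indeed, for $\im w\ge0$ the denominator is bounded away from zero, and
\eqref{eq:flip} gives the other half-plane.

\section{Cones}\label{sec:cones}

A \emph{cone} $C\subset\R^r$ is always rational, polyhedral, strongly convex and of
dimension $r$. Its \emph{generators} are the primitive lattice vectors $m_\rho$ on its
extreme rays $\rho\in\Delta_1^C$. Its \emph{normals} are the primitive inward normals of
its facets. For $\uo\in\CC^r$ we write $\omega_\rho=m_\rho\cdot\uo$.

\subsection{Transverse cones, good cones and modular transformations}\label{sec:transverse}
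Let $r\ge2$. For each $\rho$ choose $\tilde K_\rho\in GL_r(\Z)$ with rows
$b_1=m_\rho,b_2,\dots,b_r$. For $y=\sum_jy_jb_j$ put $\pi_\rho(y)=(y_2,\dots,y_r)$. The
\emph{transverse cone} along $\rho$ is $C_\rho=\pi_\rho(C)\subset\R^{r-1}$. It is spanned
by the vectors $\pi_\rho(m_{\rho'})$, $\rho'\ne\rho$, and it is strongly convex because
$\rho$ is a face. The set $C+\R m_\rho$ is cut out by the normals of $C$ orthogonal to
$m_\rho$, so every normal of $C_\rho$, composed with $\pi_\rho$, is a normal of $C$.

If $\omega_\rho=(\tilde K_\rho\uo)_1$ is not zero, we set
\begin{equation}\label{eq:proj}
 \uo^\rho=\Bigl(\frac{(\tilde K_\rho\uo)_2}{(\tilde K_\rho\uo)_1},\dots,
 \frac{(\tilde K_\rho\uo)_r}{(\tilde K_\rho\uo)_1}\Bigr),
 \qquad\text{so that}\qquad
 \frac{y\cdot\uo}{\omega_\rho}=y_1+\pi_\rho(y)\cdot\uo^\rho .
\end{equation}

The cone is \emph{good} \cite{Lerman} if, for each nonzero face, the normals of the
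facets containing it are part of a basis of $\Z^r$. A ray $\rho$ then lies on $r-1$
facets, and their normals extend to a basis $n^\rho,v_1^\rho,\dots,v_{r-1}^\rho$ with
$n^\rho\cdot m_\rho>0$. For good cones we take
$\tilde K_\rho=[n^\rho,v_1^\rho,\dots,v_{r-1}^\rho]^{-1}$, as in \cite{Winding}; the
order of the normals plays no role here. The rows of this matrix form the dual basis.
Hence its first row is $m_\rho$, we have $\pi_\rho(y)=(v_j^\rho\cdot y)_j$, and
\begin{equation}\label{eq:good}
 C_\rho=\R^{r-1}_{\ge0}\qquad\text{if $C$ is good.}
\end{equation}

A matrix $g\in GL_{r+1}(\Z)$ sends $(z|\ut)$ to
$(z/w_{r+1}\,|\,w_1/w_{r+1},\dots,w_r/w_{r+1})$, where $w=g(\ut,1)$, and $g^*$ denotes
the pullback of functions. Let $K_\rho=\operatorname{diag}(\tilde K_\rho,1)$ and
$Sw=(-w_{r+1},w_2,\dots,w_r,w_1)$. Then
\begin{equation}\label{eq:action}
\begin{split}
 (SK_\rho)^*G_{r-1}(z|\ut)&=G_{r-1}\Bigl(\frac z{\tau_\rho}\Big|-\frac1{\tau_\rho},\,\ut^\rho\Bigr),\\
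 (S^{-1}K_\rho)^*G_{r-1}(z|\ut)&=G_{r-1}\Bigl(-\frac z{\tau_\rho}\Big|-\frac1{\tau_\rho},\,-\ut^\rho\Bigr).
\end{split}
\end{equation}

\subsection{Summing over cones}
The sums
\[
 \sigma_C(\uo)=\sum_{p\in C\cap\Z^r}\e(p\cdot\uo),\qquad
 \sigma_{C^\circ}(\uo)=\sum_{p\in C^\circ\cap\Z^r}\e(p\cdot\uo)
\]
converge absolutely when $\im\omega_\rho>0$ for all $\rho$.

\begin{definition}
A \emph{shift} for $C$ is a vector $u\in\R^r$ such that $0<v\cdot u<1$ for every normal
$v$ of $C$, and $w\cdot u\notin\Q$ for every nonzero $w\in\Q^r$.
\end{definition}

Almost every small vector in $C^\circ$ is a shift. If $u$ is a shift for $C$, then
$\pi_\rho(u)$ is a shift for $C_\rho$, by the description of its normals above.

\begin{lemma}\label{lem:shift}
Let $u$ be a shift for $C$. Then
\begin{equation}\label{eq:shift}
 \e(u\cdot\uo)\,\sigma_C(\uo)=\sum_{(m,a)}\ \prod_{j=1}^rh_{a_j}(m_j\cdot\uo),
\end{equation}
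a finite sum in each term of which $m_1,\dots,m_r$ are distinct generators of $C$ and
$a\in(0,1)^r$. Thus $\sigma_C$ extends meromorphically to $\CC^r$, with at most simple
poles along the hyperplanes $\omega_\rho\in\Z$ and no others. Moreover
\begin{equation}\label{eq:recip}
 \sigma_{C^\circ}(\uo)=(-1)^r\sigma_C(-\uo).
\end{equation}
\end{lemma}

\begin{proof}
Fix a generator $m_\rho$. Moving from a point of $C$ in the direction $-m_\rho$, one
leaves $C$ at a unique point, which lies on a facet $f$ not containing $m_\rho$. So the
cones $f+\R_{\ge0}m_\rho$ cover $C$ and have disjoint interiors. By induction on the
dimension, $C$ is a finite union of simplicial cones $D$ with disjoint interiors, each
spanned by $r$ generators $m_1,\dots,m_r$ of $C$.

Since $0<v\cdot u<1$ for every normal, a point $p\in\Z^r$ lies in $C$ if and only if
$p+u\in C$, and in $C^\circ$ if and only if $p-u\in C$. The coordinates of $p\pm u$ in
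any rational basis are irrational. So each point of $C\cap(\Z^r\pm u)$ lies in exactly
one $D$, where it is uniquely of the form $\sum_j(a_j+k_j)m_j$ with $k_j\in\Z_{\ge0}$,
$0<a_j<1$ and $\sum_ja_jm_j\in\Z^r\pm u$. For the upper sign, summing over the $k_j$
gives \eqref{eq:shift}.

The substitution $a_j\mapsto1-a_j$ exchanges the two signs. Hence
$\e(-u\cdot\uo)\sigma_{C^\circ}(\uo)$ is the sum in \eqref{eq:shift} with $h_{1-a_j}$ in
place of $h_{a_j}$. By \eqref{eq:flip} this is $(-1)^r\e(-u\cdot\uo)\sigma_C(-\uo)$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $r\ge2$ and $n\in\Z$. The restriction of $(1-\e(\omega_\rho))\,\sigma_C(\uo)$ to the
hyperplane $\omega_\rho=n$ is
$\sigma_{C_\rho}\bigl((\tilde K_\rho\uo)_2,\dots,(\tilde K_\rho\uo)_r\bigr)$.
\end{lemma}

\begin{proof}
Let $L$ be the set of $p\in C\cap\Z^r$ with $p-m_\rho\notin C$. Where the series for
$\sigma_C$ converges,
\[
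 (1-\e(\omega_\rho))\,\sigma_C(\uo)=\sum_{p\in L}\e(p\cdot\uo).
\]
When $p\in L$ is written as a nonnegative combination of generators, the coefficient of
$m_\rho$ is less than $1$. So the right side converges, and the identity persists, on
the larger convex domain $W=\{\im\omega_{\rho'}>0\text{ for all }\rho'\ne\rho\}$. This
domain meets the hyperplane $\omega_\rho=n$, because $\rho$ is a face of $C$.

On the hyperplane, $\e(p\cdot\uo)=\e\bigl(\pi_\rho(p)\cdot((\tilde K_\rho\uo)_j)_{j\ge2}\bigr)$.
The fibre of $\pi_\rho$ over a lattice point of $C_\rho$ meets $C$ in a half-line, whose
first lattice point is its only point in $L$. So $\pi_\rho$ maps $L$ bijectively onto
$C_\rho\cap\Z^{r-1}$. This proves the claim on the part of the hyperplane inside $W$, and
analytic continuation gives the rest.
\end{proof}

\section{Generalized multiple elliptic gamma functions}\label{sec:gamma}

\subsection{Definitions}
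Call $\ut\in\CC^r$ \emph{admissible} for $C$ if $\im\tau_\rho\ne0$ for all $\rho$. For
such $\ut$ and small $|x|$, following \cite{Winding}, put
\begin{equation}\label{eq:fact}
 (x|\uq)^C_\infty=\exp\Bigl[-\sum_{n>0}\frac{x^n}n\,\sigma_C(n\ut)\Bigr],
\end{equation}
and likewise for $C^\circ$. By \eqref{eq:shift}, \eqref{eq:recip} and \eqref{eq:log},
these are finite products of ordinary $q$-shifted factorials or their inverses, so they
extend meromorphically to $x\in\CC$. The multiple elliptic gamma function of $C$ is
\begin{equation}\label{eq:G}
 G^C_{r-1}(z|\ut)=\bigl[(x|\uq)^C_\infty\bigr]^{(-1)^{r-1}}(x^{-1}|\uq)^{C^\circ}_\infty
 =\biggl[\frac{(x^{-1}|\uq^{-1})^C_\infty}{(x|\uq)^C_\infty}\biggr]^{(-1)^r},
\end{equation}
where the second equality is \eqref{eq:recip}. It is meromorphic in $z$. It equals the
product in the introduction if all $\im\tau_\rho>0$, and it equals $G_{r-1}$ if
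$C=\R^r_{\ge0}$. The second form shows that
\begin{equation}\label{eq:inv}
 G^C_{r-1}(-z|-\ut)=G^C_{r-1}(z|\ut)^{-1}.
\end{equation}

If all $\omega_\rho\ne0$, the generalized Bernoulli polynomials are defined by
\[
 (-1)^rt^re^{zt}\sigma_C\Bigl(\frac{t\uo}{2\pi i}\Bigr)
 =\sum_{n\ge0}B^C_{r,n}(z|\uo)\frac{t^n}{n!}.
\]
We shall work with the function
\begin{equation}\label{eq:F}
 F(t)=\e(zt)\,\sigma_C(t\uo),\qquad\text{for which}\qquad
 \Res_{t=0}\frac{F(t)}t=\frac{(-1)^r}{r!}B^C_{r,r}(z|\uo).
\end{equation}

\subsection{Series representation}
For the orthant, the next lemma is the summation formula of \cite{FV,Nishizawa}.

\begin{lemma}\label{lem:series}
Let $\ut$ be admissible, let $u$ be a shift, and let $z-u\cdot\ut$ be real. Then
\[
 G^C_{r-1}(z|\ut)=\exp\Bigl[(-1)^r\sum_{n\ne0}\frac{\e(nz)}n\,\sigma_C(n\ut)\Bigr],
\]
and for fixed $u$ the terms decay exponentially in $|n|$, locally uniformly in $\ut$.
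\end{lemma}

\begin{proof}
We have $|\e(nz)|=|\e(u\cdot n\ut)|$, so the decay follows from \eqref{eq:shift} and
\eqref{eq:bound}. Hence the power series \eqref{eq:fact} represents both the numerator
and the denominator in \eqref{eq:G}. They contribute the terms with $n<0$ and $n>0$
respectively.
\end{proof}

\subsection{Modularity and factorization}

\begin{theorem}\label{thm:sym}
Let $C$ be any cone of dimension $r\ge2$. Suppose that, for every $\rho$, we have
$\omega_\rho\ne0$ and $\uo^\rho$ is admissible for $C_\rho$. Then, as meromorphic
functions of $z$,
\[
 \prod_{\rho\in\Delta_1^C}G^{C_\rho}_{r-2}\Bigl(\frac z{\omega_\rho}\Big|\uo^\rho\Bigr)
 =\exp\Bigl[-\frac{2\pi i}{r!}B^C_{r,r}(z|\uo)\Bigr].
\]
\end{theorem}

\begin{proof}
The shifts $u$ form a set of positive measure, so $u\cdot\uo$ takes uncountably many
values. It is therefore enough to fix $u$ and take $z=u\cdot\uo$. By \eqref{eq:proj},
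$z/\omega_\rho-\pi_\rho(u)\cdot\uo^\rho$ is real. So Lemma \ref{lem:series} applies to
every factor, and it suffices to prove
\begin{equation}\label{eq:additive}
 \sum_{\rho}\sum_{n\ne0}\frac{\e(nz/\omega_\rho)}n\,\sigma_{C_\rho}(n\uo^\rho)
 =2\pi i\,\frac{(-1)^r}{r!}B^C_{r,r}(z|\uo).
\end{equation}
With $z=u\cdot\uo$, both sides are continuous in $\uo$ on the open set allowed in the
theorem. We may thus assume that $\omega_{\rho'}/\omega_\rho\notin\R$ for all
$\rho'\ne\rho$. This is a dense condition, since any two generators are linearly
independent.

By Lemma \ref{lem:shift}, the nonzero poles of $F(t)/t$ are among the points
$n/\omega_\rho$ with $n\in\Z\setminus\{0\}$, and these points are now distinct. The
derivative of $1-\e(t\omega_\rho)$ at $n/\omega_\rho$ is $-2\pi i\omega_\rho$, so
Lemma \ref{lem:edge} gives
\begin{equation}\label{eq:res}
 2\pi i\Res_{t=n/\omega_\rho}\frac{F(t)}t
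 =-\frac{\e(nz/\omega_\rho)}n\,\sigma_{C_\rho}(n\uo^\rho).
\end{equation}
In view of \eqref{eq:F}, equation \eqref{eq:additive} says that the residues of
$F(t)/t$ add up to zero.

For each $\rho$, the radii $R>0$ with $\operatorname{dist}(R|\omega_\rho|,\Z)<\delta$
form a set of density $2\delta$. For small $\delta$ we can therefore choose
$R_k\to\infty$ outside all these sets, and then
$\operatorname{dist}(t\omega_\rho,\Z)\ge\delta$ whenever $|t|=R_k$. Since $z=u\cdot\uo$,
the function $F(t)$ is the left side of \eqref{eq:shift} at $t\uo$. By
\eqref{eq:bound} there are $M,c>0$ with
\[
 |F(R_ke^{i\theta})|\le M\exp\bigl(-cR_k\min_\rho|\im(e^{i\theta}\omega_\rho)|\bigr).
\]
The right side is at most $M$, and it tends to zero for all but finitely many $\theta$.
By dominated convergence,
\begin{equation}\label{eq:circles}
 \int_{|t|=R_k}|F(t)|\,\frac{|dt|}{|t|}\longrightarrow0,
\end{equation}
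and the residue theorem finishes the proof.
\end{proof}

If $C$ is good, then by \eqref{eq:good} all the factors are ordinary functions
$G_{r-2}$, and we recover \cite[Proposition 4.5]{Winding}. We now deduce the
factorization theorem.

\begin{theorem}[{\cite[Theorem 5.3]{Winding}}]\label{thm:main}
Let $C$ be a good cone of dimension $r\ge2$. Suppose that, for every $\rho$, the number
$\tau_\rho$ and the entries $(\tilde K_\rho\ut)_j/(\tilde K_\rho\ut)_1$ of $\ut^\rho$ are
not real. Then, with $\hat C=C\times\R_{\ge0}$,
\begin{align*}
 G^C_{r-1}(z|\ut)
 &=\exp\Bigl[\frac{2\pi i}{(r+1)!}B^{\hat C}_{r+1,r+1}(z|\ut,-1)\Bigr]
   \prod_{\rho\in\Delta_1^C}(SK_\rho)^*G_{r-1}(z|\ut)\\
 &=\exp\Bigl[-\frac{2\pi i}{(r+1)!}B^{\hat C}_{r+1,r+1}(z|\ut,1)\Bigr]
   \prod_{\rho\in\Delta_1^C}(S^{-1}K_\rho)^*G_{r-1}(z|\ut).
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:sym} to $\hat C$ and $\uo=(\ut,\epsilon)$, where $\epsilon=\pm1$.
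For the generator $(m_\rho,0)$ use the matrix $K_\rho$. Its transverse cone is
$C_\rho\times\R_{\ge0}=\R^r_{\ge0}$, with parameters $(\ut^\rho,\epsilon/\tau_\rho)$. For
the remaining generator $(0,\dots,0,1)$ use the matrix that moves the last coordinate to
the front. Its transverse cone is $C$, with parameters $\epsilon\ut$. All these
parameters are admissible, so
\[
 G^C_{r-1}(\epsilon z|\epsilon\ut)\prod_{\rho\in\Delta_1^C}
 G_{r-1}\Bigl(\frac z{\tau_\rho}\Big|\ut^\rho,\frac\epsilon{\tau_\rho}\Bigr)
 =\exp\Bigl[-\frac{2\pi i}{(r+1)!}B^{\hat C}_{r+1,r+1}(z|\ut,\epsilon)\Bigr].
\]
By \eqref{eq:action}, \eqref{eq:inv} and the symmetry of $G_{r-1}$ in its parameters,
$\epsilon=-1$ gives the first formula and $\epsilon=1$ the second.
\end{proof}

\begin{remark}
The condition $\tau_\rho\notin\R$ is implicit in \cite{Winding}, since the functions in
\eqref{eq:action} are not defined without it. Goodness was used only to identify
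$C_\rho\times\R_{\ge0}$ with an orthant. For an arbitrary cone the last display holds
with $G_{r-1}^{C_\rho\times\R_{\ge0}}$ in place of $G_{r-1}$, whenever its factors are
defined. For $r=1$ it is Jacobi's transformation of the theta function.
\end{remark}

\section{Generalized multiple sine functions}\label{sec:sine}

\subsection{Definition}
Suppose that all $\omega_\rho$ lie in an open half-plane whose boundary passes through
$0$, and fix a branch of the logarithm there. Put
\[
 \zeta^C_r(s,z|\uo)=\sum_{p\in C\cap\Z^r}(z+p\cdot\uo)^{-s},\qquad
 \Gamma^C_r(z|\uo)=\exp\bigl(\partial_s\zeta^C_r(s,z|\uo)|_{s=0}\bigr),
\]
and likewise for $C^\circ$. The decomposition in the proof of Lemma \ref{lem:shift}
writes both zeta functions as finite sums of Barnes zeta functions. These continue
holomorphically to $s=0$, and their gamma functions are meromorphic in $z\in\CC$
\cite{Barnes}. The generalized multiple sine is
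\[
 S^C_r(z|\uo)=\Gamma^C_r(z|\uo)^{-1}\,\Gamma^{C^\circ}_r(-z|\uo)^{(-1)^r}.
\]

\subsection{Infinite product representation}
The product formulas come from the residues \eqref{eq:res} in a half-plane. Write
$x_\rho=\e(z/\omega_\rho)$, and let $\uq_\rho$ be obtained by applying $\e$ to each entry
of $\uo^\rho$. By \eqref{eq:good}, the next theorem is \cite[Theorem 4.4]{Winding} when
$C$ is good.

\begin{theorem}
Let $C$ and $\uo$ be as in Theorem \ref{thm:sym}, with all $\omega_\rho$ in a half-plane
as above, and put $\beta=(-1)^rB^C_{r,r}(z|\uo)/r!$. Then
\[
 S^C_r(z|\uo)=e^{\pi i\beta}\prod_{\rho\in\Delta_1^C}(x_\rho|\uq_\rho)^{C_\rho}_\infty
 =e^{-\pi i\beta}\prod_{\rho\in\Delta_1^C}(x_\rho^{-1}|\uq_\rho^{-1})^{C_\rho}_\infty .
\]
\end{theorem}

\begin{proof}
As before, we may take $z=u\cdot\uo$ for a shift $u$. Multiply $(z,\uo)$ by a constant
so that all $\im\omega_\rho>0$; this does not change $\beta$, $x_\rho$ or $\uq_\rho$. By
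\eqref{eq:shift} and \eqref{eq:bound}, $F$ decays exponentially along the real axis,
where its only possible pole is $0$. For $\re s>r$ put
\[
 Z_\pm(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}F(\pm t)\,dt .
\]
If $\im w>0$, then $\int_0^\infty t^{s-1}\e(tw)\,dt=\Gamma(s)(-2\pi iw)^{-s}$. Termwise
integration and \eqref{eq:recip} therefore give
\[
 Z_+(s)=e^{\lambda s}\zeta^C_r(s,z|\uo),\qquad
 Z_-(s)=(-1)^re^{\lambda s}\zeta^{C^\circ}_r(s,-z|\uo).
\]
Here the zeta functions are the original ones, and the single constant $\lambda$
accounts for the rescaling, the factor $-2\pi i$ and the branch. The Laurent series of
$F(\pm t)$ at $0$ has constant term $\beta$, so $Z_\pm(0)=\beta$. Hence $\lambda$ cancels
from $Z_-'(0)-Z_+'(0)$, which is thus a logarithm of $S^C_r(z|\uo)$.

Let $\R\pm i0$ be the real line indented above or below the origin. For $\re s>r$,
\[
 \int_{\R\pm i0}t^{s-1}F(t)\,dt=\Gamma(s)\bigl(Z_+(s)-e^{\pm\pi is}Z_-(s)\bigr).
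\]
The left side is entire in $s$, and evaluation at $s=0$ gives
\[
 S^C_r(z|\uo)=\exp\Bigl[\mp\pi i\beta-\int_{\R\pm i0}F(t)\,\frac{dt}t\Bigr].
\]
If no ratio $\omega_{\rho'}/\omega_\rho$ with $\rho'\neq\rho$ is real, we use
\eqref{eq:circles} to close $\R+i0$ upwards and $\R-i0$ downwards. This encloses the
poles $n/\omega_\rho$ with $\mp n>0$, and \eqref{eq:res} gives
\[
 -\int_{\R\pm i0}F(t)\,\frac{dt}t
 =\pm\sum_\rho\sum_{\mp n>0}\frac{x_\rho^n}n\,\sigma_{C_\rho}(n\uo^\rho).
\]
For fixed $u$ both sides are continuous in $\uo$, so the condition on the ratios can be
dropped. The theorem now follows from \eqref{eq:fact}.
\end{proof}

\end{document}
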